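# A short proof of Green's formula for arbitrary closed rectifiable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cufí and Verdera proved Green's formula, weighted by the winding number, for an arbitrary closed rectifiable curve and a function defined only on the curve and on the set where the winding number is nonzero. We give a complete proof of about one page. One integration by parts against a truncation of the mollified winding number shows that the area integral is continuous in the uniform norm. The formula then passes from smooth functions to the general case. The curve is never decomposed into Jordan curves or approximated.

## 1. Introduction

Let $\gamma$ be a continuous closed curve in $\mathbb C$, of finite length $\ell$ and with trace $\Gamma$. Its winding number is
$$
N(w)=\frac1{2\pi i}\int_\gamma\frac{dz}{z-w}\qquad(w\notin\Gamma),
$$
and we set $N=0$ on $\Gamma$. The function $N$ is integer valued, constant on each component of $\mathbb C\setminus\Gamma$, and zero on the unbounded component. Hence $D=\{N\ne0\}$ is open and $D\cup\Gamma$ is compact. We write $dA$ for area measure, $|E|$ for the area of a set $E$, and $\bar\partial=\frac12(\partial_x+i\partial_y)$.

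**Theorem** (Cufí–Verdera [4]). *Let $f$ be continuous on $D\cup\Gamma$, and suppose that its distributional derivative $\bar\partial f$ in $D$ is a function $g\in L^2(D)$. Then $Ng\in L^1(D)$ and*
$$
\int_\gamma f\,dz=2i\int_D N g\,dA. \tag{1}
$$
*More generally, (1) holds whenever $g\in L^1_{\rm loc}(D)$ and $Ng\in L^1(D)$.*

The case $g=0$ is the general Cauchy theorem: $\int_\gamma f\,dz=0$ if $f$ is continuous on $D\cup\Gamma$ and holomorphic in $D$.

### Previous work

As recounted in [4], Nöbeling [9] proved this Cauchy theorem for bounded $N$. Michael [8] proved it in general, through an approximation of $\gamma$ by chains of boundaries of squares contained in $D$. He also obtained Green's formula under separate integrability conditions on the two partial derivatives. Other forms of Green's formula for non-simple rectifiable curves are due to Král and Mařík [7] and, by Perron-type integration, to Jurkat and Nonnenmacher [6]. For related results based on sets of finite perimeter, see [3] and [10].

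I know of two earlier routes to the Theorem as stated.

- The first, indicated in [4], combines Michael's approximation theorem with a regularization argument.
- The second is the proof in [4]. It uses Vitushkin's localization of singularities, the Carmona–Cufí decomposition of $\gamma$ into Jordan curves, a topological Main Lemma on Jordan curves crossing a circle, and a removability lemma. It also quotes the fact that $N\in L^2$.

### What is new

The contribution is a proof that needs none of these geometric or localization results. Its central step is a direct proof of the inequality
$$
\Bigl|\,2\int_D N\,\bar\partial f\,dA\Bigr|\le \ell\,\|f\|_\infty .
$$
This would follow at once from (1). We prove it first, and deduce (1) by uniform approximation of $f$. We also prove that $N\in L^2$.

Besides the properties of $N$ listed above, we use only basic integration theory, mollifiers, Tietze's extension theorem, and the Cauchy–Pompeiu formula for test functions:
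$$
\varphi(z)=\frac1\pi\int\frac{\bar\partial\varphi(w)}{z-w}\,dA(w),\qquad \varphi\in C_c^\infty(\mathbb C). \tag{2}
$$

The individual devices are classical. Steps 1 and 2 below express the known fact, recorded in [4], that $N$ has bounded variation. Step 3 borrows from the theory of such functions the idea that composing with a contraction does not increase variation [1, Chapter 3]. Step 5 is the Gagliardo–Nirenberg proof of the Sobolev inequality, whose relevance is noted in [4]; for the sharp bound on $\|N\|_2$, see [2]. No result from these sources is assumed.

## 2. Proof of the Theorem

**Notation.** Fix a smooth $\rho\ge0$, supported in the unit disc, with $\int\rho\,dA=1$. Put $\rho_\varepsilon(z)=\varepsilon^{-2}\rho(z/\varepsilon)$, and write $u_\varepsilon=u*\rho_\varepsilon$ for any other function $u$. Area integrals and norms are taken over $\mathbb C$ unless indicated otherwise.

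Let $\Gamma_\varepsilon=\{z:\operatorname{dist}(z,\Gamma)\le\varepsilon\}$. The curve consists of at most $1+\ell/\varepsilon$ arcs of length at most $\varepsilon$, so that many closed discs of radius $2\varepsilon$ cover $\Gamma_\varepsilon$. Thus
$$
|\Gamma_\varepsilon|\le4\pi\varepsilon(\ell+\varepsilon),\qquad\text{and in particular }|\Gamma|=0. \tag{3}
$$

Call $f\in C_c(\mathbb C)$ *admissible* if its distributional $\bar\partial$-derivative in $D$ is a function $g\in L^1_{\rm loc}(D)$ with $Ng\in L^1(D)$. Nothing is assumed about $\bar\partial f$ outside $D$. We set $g=0$ outside $D$. Then $g\in L^1(\mathbb C)$, because $|N|\ge1$ on $D$.

By Tietze's theorem, every continuous function on $D\cup\Gamma$ extends to an element of $C_c(\mathbb C)$. So it suffices to prove (1) for admissible $f$ (Steps 1–4) and to show that $N\in L^2$ (Step 5).

**Step 1. Smooth functions.** For every disc $B$ and every $z$ we have $\int_B|z-w|^{-1}dA(w)\le2\pi+|B|$. This shows that $N\in L^1$. It also justifies Fubini's theorem when we integrate (2) along $\gamma$, which gives
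$$
\int_\gamma\varphi\,dz=2i\int N\,\bar\partial\varphi\,dA,\qquad\varphi\in C_c^\infty(\mathbb C). \tag{4}
$$
So test functions are admissible and satisfy (1).

**Step 2. The mollified winding number.** The function $N_\varepsilon$ is real, smooth and compactly supported. Taking $\varphi(z)=\rho_\varepsilon(w-z)$ in (4) gives
$$
-2i\,\bar\partial N_\varepsilon(w)=\int_\gamma\rho_\varepsilon(w-z)\,dz .
$$
Take absolute values and integrate in $w$ to get
$$
\int|\nabla N_\varepsilon|\,dA=2\int|\bar\partial N_\varepsilon|\,dA\le\ell . \tag{5}
$$

**Step 3. The key inequality.** *Every admissible $f$ satisfies*
$$
\Bigl|\int Ng\,dA\Bigr|\le\frac\ell2\,\|f\|_\infty. \tag{6}
$$

Fix $k>0$ and put $T_k(s)=k\sin(s/k)$ for real $s$. Then $|T_k(s)|\le\min(k,|s|)$ and $|T_k'|\le1$. Integration by parts and (5) give
$$
\Bigl|\int T_k(N_\varepsilon)\,\bar\partial f_\varepsilon\,dA\Bigr|
=\Bigl|\int f_\varepsilon\,T_k'(N_\varepsilon)\,\bar\partial N_\varepsilon\,dA\Bigr|
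\le\frac\ell2\,\|f\|_\infty. \tag{7}
$$
We split the first integral into two parts and let $\varepsilon\to0$.

*On $\Gamma_\varepsilon$.* Let $\omega$ be the modulus of continuity of $f$. Since $\int\bar\partial\rho_\varepsilon\,dA=0$,
$$
|\bar\partial f_\varepsilon(z)|
=\Bigl|\int\bigl(f(z-w)-f(z)\bigr)\,\bar\partial\rho_\varepsilon(w)\,dA(w)\Bigr|
\le\|\bar\partial\rho\|_1\,\frac{\omega(\varepsilon)}{\varepsilon}.
$$
By (3), this part has modulus at most $4\pi k(\ell+\varepsilon)\|\bar\partial\rho\|_1\,\omega(\varepsilon)$, which tends to $0$.

*Off $\Gamma_\varepsilon$.* If $z\notin\Gamma_\varepsilon$, the closed disc of radius $\varepsilon$ about $z$ misses $\Gamma$. So $N$ is constant on this disc, and $N_\varepsilon(z)=N(z)$. If $N(z)\neq0$, the disc lies in $D$, so $\rho_\varepsilon(z-\cdot)$ is a test function in $D$ and $\bar\partial f_\varepsilon(z)=g_\varepsilon(z)$. If $N(z)=0$, the integrand vanishes at $z$. In both cases the integrand equals $T_k(N(z))\,g_\varepsilon(z)$. Hence this part differs from $\int T_k(N)\,g\,dA$ by at most
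$$
k\,\|g_\varepsilon-g\|_1+k\int_{\Gamma_\varepsilon}|g|\,dA ,
$$
which tends to $0$ because $g\in L^1$ and $|\Gamma_\varepsilon|\to0$.

Therefore (7) yields
$$
\Bigl|\int T_k(N)\,g\,dA\Bigr|\le\frac\ell2\,\|f\|_\infty . \tag{8}
$$
As $k\to\infty$ we have $T_k(N)g\to Ng$ pointwise, with $|T_k(N)g|\le|Ng|$. Dominated convergence gives (6).

**Step 4. The formula.** On the vector space of admissible functions, consider the linear functional
$$
\Lambda(f)=\int_\gamma f\,dz-2i\int_D N\,\bar\partial f\,dA .
$$
By (6), $|\Lambda(f)|\le2\ell\|f\|_\infty$. By (4), $\Lambda$ vanishes on $C_c^\infty(\mathbb C)$. Hence
$$
|\Lambda(f)|=|\Lambda(f-f_\varepsilon)|\le2\ell\,\|f-f_\varepsilon\|_\infty\longrightarrow0\qquad(\varepsilon\to0).
$$
This proves (1) for every admissible $f$.

**Step 5. $N\in L^2$.** Since $N_\varepsilon$ has compact support,
$$
|N_\varepsilon(x+iy)|\le\int_{\mathbb R}|\nabla N_\varepsilon(s+iy)|\,ds,
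\qquad
|N_\varepsilon(x+iy)|\le\int_{\mathbb R}|\nabla N_\varepsilon(x+it)|\,dt .
$$
Multiply these inequalities and integrate in $x$ and $y$. By (5), $\int N_\varepsilon^2\,dA\le\ell^2$. Since $N_\varepsilon\to N$ off $\Gamma$, Fatou's lemma gives $\|N\|_2\le\ell$. By Cauchy–Schwarz, $g\in L^2(D)$ therefore implies $Ng\in L^1(D)$. The Theorem is proved. $\blacksquare$

## 3. Complements

Nothing in this section is needed for the proof above.

### 3.1. Why we truncate

If $N$ is bounded, one can simply put $\varphi=f_\varepsilon$ in (4) and split the area integral as in Step 3. For unbounded $N$, the same estimate would require $\int_{\Gamma_\varepsilon}|N|\,dA=O(\varepsilon)$, which can fail.

For example, let $B_j$ be the open disc whose centre and radius both equal $r_j=j^{-3/2}$. These discs are nested, and their boundaries all pass through $0$. Let $\gamma$ run once counterclockwise around each $\partial B_j$ in turn. Every point of $B_j\setminus B_{j+1}$ is within $2(r_j-r_{j+1})\le3j^{-5/2}$ of $\partial B_j$. So for $\varepsilon=3m^{-5/2}$ we have $B_m\subset\Gamma_\varepsilon$, and
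$$
\int_{\Gamma_\varepsilon}|N|\,dA\ge m\,|B_m|=\pi(\varepsilon/3)^{4/5}.
$$

Truncation avoids this obstacle. The height $k$ enters only the error terms, which vanish as $\varepsilon\to0$, while the bound (7) does not depend on $k$.

### 3.2. A stronger statement with the same proof

The argument applies to arbitrary continuous 1-forms, and the hypothesis $Ng\in L^1$ can be weakened to $g\in L^1$ if the area integral is interpreted as a limit.

**Proposition.** *Let $P,Q$ be continuous on $D\cup\Gamma$, and suppose that the distribution $\partial_xQ-\partial_yP$ in $D$ is a function $h\in L^1(D)$. Then*
$$
\int_\gamma P\,dx+Q\,dy=\lim_{k\to\infty}\int_D T_k(N)\,h\,dA .
$$
*If $Nh\in L^1(D)$, the limit equals $\int_DNh\,dA$.*

Formula (1) is the case $P=f$, $Q=if$.

*Proof.* By linearity and Tietze's theorem, we may assume that $F=(P,Q)$ belongs to $C_c(\mathbb C;\mathbb R^2)$. Set $h=0$ outside $D$, and put
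$$
\Lambda_k(F)=\int_\gamma (P\,dx+Q\,dy)-\int_DT_k(N)\,h\,dA .
$$
If $F$ is smooth, the real part of (4) with $\varphi=P-iQ$ reads $\int_\gamma P\,dx+Q\,dy=\int_D Nh\,dA$. So in this case $\Lambda_k(F)\to0$ by dominated convergence.

For general $F$, integration by parts and (5) give
$$
\Bigl|\int T_k(N_\varepsilon)\,(\partial_xQ_\varepsilon-\partial_yP_\varepsilon)\,dA\Bigr|\le\ell\,\|F\|_\infty .
$$
The function $\partial_xQ_\varepsilon-\partial_yP_\varepsilon$ is $o(1/\varepsilon)$ uniformly, and it equals $h_\varepsilon$ on $D\setminus\Gamma_\varepsilon$. The splitting in Step 3 therefore gives $|\int T_k(N)h\,dA|\le\ell\|F\|_\infty$. Thus $|\Lambda_k(F)|\le2\ell\|F\|_\infty$ for every $k$. Applying this to $F-F_\varepsilon$, we get
$$
\limsup_{k\to\infty}|\Lambda_k(F)|\le2\ell\,\|F-F_\varepsilon\|_\infty ,
$$
and the right side tends to $0$ with $\varepsilon$. The last assertion follows by dominated convergence. $\blacksquare$

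### 3.3. The pointwise variant

Cufí and Verdera also state a variant in which $g=\frac12(f_x+if_y)\in L^2(D)$ is defined pointwise. There the partial derivatives are assumed to exist in $D$ outside a countable union of closed sets of finite length. As in [4], this variant follows from the Theorem and a theorem of Fesq [5]. Under these hypotheses, Fesq's theorem gives $\int_{\partial S}f\,dz=2i\int_Sg\,dA$ for every closed axis-parallel square $S\subset D$.

To make the deduction, average this identity over translates of $S$ with weight $\rho_\varepsilon$. We obtain the same identity for $f_\varepsilon$ and $g_\varepsilon$ whenever $S$ lies in $D^\varepsilon=\{z:\operatorname{dist}(z,\mathbb C\setminus D)>\varepsilon\}$. These functions are smooth, so Green's formula on shrinking squares gives $\bar\partial f_\varepsilon=g_\varepsilon$ in $D^\varepsilon$. Letting $\varepsilon\to0$ shows that $g$ is the distributional $\bar\partial$-derivative of $f$ in $D$, and the Theorem applies.
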